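\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\vskip.5em\noindent{\it #1.}}

\begin{document}

\title[The logarithmic Schr\"odinger equation in negative curvature]{Self-acceleration for the logarithmic Schr\"odinger equation in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the defocusing logarithmic Schr\"odinger equation, for arbitrary nonzero $H^1$ data with finite variance, on two classes of manifolds with exponential volume growth. On the universal cover of a closed negatively curved manifold, and for coupling $\lambda$ above a threshold depending only on the metric, every solution escapes to infinity with asymptotically constant acceleration. The acceleration equals $\lambda$ times the Kolmogorov--Sinai entropy of the Liouville measure, and on time average the solution equidistributes in the unit tangent bundle of the quotient. On symmetric spaces of noncompact type, of any rank and for every $\lambda>0$, we find the acceleration and prove a central limit theorem for the fluctuations. In both cases the $H^s$ norm of every solution grows like $t^s$ for $0<s\le1$, with an explicit constant. The proofs combine positive commutator estimates with entropy bounds and an ergodic inequality on large spheres.
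\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{eq:NLS}
i\partial_tu+\tfrac12\Delta u=\lambda u\log|u|^2,\qquad u(0)=u_0,\qquad\lambda>0,
\end{equation}
on a complete simply connected manifold $X$ of nonpositive curvature and dimension $d\ge2$. We write $r$ for the distance to a point $o\in X$ and take data in
\[
\Sigma:=\{u\in H^1(X):ru\in L^2(X)\}.
\]
If $u$ is a solution, then so is $cue^{-i\lambda t\log|c|^2}$ for every $c\ne0$. There is therefore no small data regime, and we always normalize $\|u_0\|_{L^2}=1$.

Equation \eqref{eq:NLS} is the formal limit as $p\to1$ of the equation with a defocusing power $|u|^{p-1}u$. On hyperbolic space every power $p>1$ is short range, and energy subcritical solutions scatter \cite{BCS,IS}. On $\R^d$, Carles and Gallagher \cite{CG} showed that at the endpoint \eqref{eq:NLS} all solutions spread at the rate $t\sqrt{\log t}$ with a Gaussian profile. These two theories leave open what happens at the endpoint in negative curvature. We know of no earlier long-time result there, even for radial data on the hyperbolic plane.

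The answer differs from both. Roughly speaking, a solution lives at distance $\frac12at^2$ and frequency $at$, where $a>0$ does not depend on the data. In variable curvature, $a$ is determined by the ergodic theory of the geodesic flow.

\subsection{Statements of the main results}

For the manifolds considered here, \eqref{eq:NLS} has a unique global solution for each $u_0\in\Sigma$; see Proposition~\ref{p:cauchy}.

\subsubsection{Main result in variable negative curvature}

Let $M$ be a smooth closed connected manifold of negative sectional curvature. Denote by $g_s$ the geodesic flow on the unit tangent bundle $SM$, by $m$ the Liouville probability measure, and by $h>0$ the Kolmogorov--Sinai entropy of $g_1$ with respect to $m$. Functions on $SM$ are identified with their lifts to $SX$.

\begin{thm}\label{t:cover}
Let $X$ be the universal cover of $M$. There is $\lambda_0=\lambda_0(M)\ge0$ with the following property. Let $\lambda>\lambda_0$ and $a:=\lambda h$. Then for every normalized $u_0\in\Sigma$, as $t\to\infty$,
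\begin{equation}\label{eq:main1}
\big\|(r-\tfrac12at^2)u(t)\big\|_{L^2}=o(t^2),\qquad\big\|\nb u(t)-iat\,u(t)\nb r\big\|_{L^2}=o(t).
\end{equation}
Moreover, for every $f\in C(SM)$,
\begin{equation}\label{eq:main2}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_Xf(\nb r(x))\,|u(t,x)|^2\,dx\,dt=\int_{SM}f\,dm.
\end{equation}
If $M$ is locally symmetric, one can take $\lambda_0=0$.
\end{thm}

\begin{rem}[The value of the acceleration]
Energy conservation alone bounds the acceleration by $\lambda$ times the volume entropy of $X$. This bound is in general not attained. For surfaces, $h$ is strictly smaller than the volume entropy unless the curvature is constant \cite{Katok}.
\end{rem}

\begin{rem}[On the threshold]
An admissible $\lambda_0$ is given in \eqref{eq:lambda0}. In terms of the equation $i\hbar\partial_tu+\frac{\hbar^2}2\Delta u=u\log|u|^2$, the condition is that $\hbar$ lies below a fixed number; no limit $\hbar\to0$ is taken. In variable curvature the range $0<\lambda\le\lambda_0$ is not settled here.
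\end{rem}

\subsubsection{Main result on symmetric spaces}

Let $X=\mathbf G/\mathbf K$ be a Riemannian symmetric space of noncompact type and rank $n$, where $\mathbf G$ is the identity component of the isometry group and $\mathbf K$ is the stabilizer of $o$. Let $\fa\simeq\R^n$ be a Cartan subspace and $\fa^+$ a closed Weyl chamber. The Cartan projection $H(x)\in\fa^+$ is defined by $x\in\mathbf Ke^{H(x)}o$, so that $|H|=r$. Let $\eta\in\fa$ be the half sum of the positive roots, counted with multiplicity. It lies in the interior of $\fa^+$. On $\mathbb H^d$ we have $H=r$ and $\eta=\frac{d-1}2$.

\begin{thm}\label{t:sym}
Let $X$ be a symmetric space of noncompact type and let $\lambda>0$. For every normalized $u_0\in\Sigma$, the law of
\[
\frac{H(x)-\lambda t^2\eta}{t\sqrt{2\lambda\log t}}
\]
under the probability measure $|u(t,x)|^2dx$ converges weakly, as $t\to\infty$, to the standard Gaussian measure on $\fa$. Its second moment converges to $n$.
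\end{thm}

Thus in higher rank all solutions select the same direction $\eta$ in the Weyl chamber.

\subsubsection{A corollary of the main theorems}

We use the norms $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_{L^2}$.

\begin{cor}\label{c:growth}
Let $u$ be as in Theorem~\ref{t:cover} with $a=\lambda h$, or as in Theorem~\ref{t:sym} with $a=2\lambda|\eta|$. Then
\begin{equation}\label{eq:freq}
\big\|(\sqrt{-\Delta}-at)u(t)\big\|_{L^2}=o(t),
\end{equation}
and on symmetric spaces the left-hand side is $O(\sqrt{\log t})$. Consequently,
\[
\lim_{t\to\infty}t^{-s}\|u(t)\|_{H^s}=a^s,\qquad0\le s\le1,
\]
and $u$ is not asymptotic in $L^2$ to a free wave, even up to a time-dependent phase.
\end{cor}

\subsection{History and related works}

\subsubsection{The logarithmic equation on Euclidean space}
The equation was introduced in \cite{BM}, and its Cauchy theory goes back to Cazenave--Haraux \cite{CH}; see \cite{Carles} for a survey. The work closest to this one is \cite{CG}. Besides the Gaussian limit, it proves that the $H^s$ norms, $0<s\le1$, grow like $(\log t)^{s/2}$. A rate of convergence was obtained by Ferriere \cite{Fer}, and external quadratic potentials were treated in \cite{CF}. Three ingredients of Section~\ref{s:sym} are due to \cite{CG}: the dispersion rate $\tau$, the monotone rescaled energy, and the reduction to a Fokker--Planck equation in a slow time. Here they are used in an accelerating frame, where the curvature terms have to be controlled.

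\subsubsection{Dispersive equations in negative curvature}
For power nonlinearities on hyperbolic space we refer to \cite{AP,BCS,IS}. Wang--Zhang \cite{WZ} studied wave equations there with nonlinearities of size $|u|\,|\log|u||^{1-p}$, $p>1$, which are superlinear at $u=0$, unlike the one in \eqref{eq:NLS}. The convex weight with constant Laplacian used in Section~\ref{s:sym} is, on $\mathbb H^d$, the Morawetz weight of Ionescu--Staffilani \cite{IS}. Its higher rank version appears as a moment function for random walks \cite{Voit}. The completed square in Lemma~\ref{l:frame} is a moving-frame version of the one in the multiplier identities of Lawrie--L\"uhrmann--Oh--Shahshahani \cite[\S8.1]{LLOS}. Theorem~\ref{t:sym} has the same form as the central limit theorem for the Cartan projection of a random walk \cite{BQ}.

For the linear equation on $M$, in the semiclassical limit, Schubert \cite{Sch} proved equidistribution of Lagrangian states on logarithmic time scales, and Anantharaman--Rivi\`ere \cite{AR} obtained entropy bounds for general data. In contrast, \eqref{eq:main2} concerns a single solution with arbitrary data.

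\subsubsection{Growth of Sobolev norms}
Bourgain \cite{Bou} asked whether the defocusing cubic equation on a torus has unbounded Sobolev orbits. See \cite{HPTV} for product spaces and the recent preprint \cite{Chen} for the square torus. Corollary~\ref{c:growth} gives an exact polynomial rate for all solutions, but it does not bear on that question, because the energy of \eqref{eq:NLS} does not control the $H^1$ norm.

\subsection{Structure of the paper}
Section~\ref{s:prelim} contains the Cauchy theory and the multiplier identity, and Section~\ref{s:overview} explains the strategy. Sections~\ref{s:spheres} and~\ref{s:cover} prove Theorem~\ref{t:cover}. Section~\ref{s:sym} proves Theorem~\ref{t:sym} and the last assertion of Theorem~\ref{t:cover}. The corollary is proved in Section~\ref{s:cor}.

\section{Preliminaries and multiplier identities}\label{s:prelim}

\subsection{Notation}
In this section $X$ is as in either theorem. Its isometry group acts cocompactly, so it has bounded geometry and at most exponential volume growth. We write $C_b^\infty$ for smooth tensors that are bounded together with all covariant derivatives. Integrals without a domain are over $X$. Constants may depend on $X$, $\lambda$ and $u_0$. Set
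\[
\rho:=|u|^2,\qquad j:=\Im(\bar u\nb u),\qquad K:=\frac12\int|\nb u|^2,\qquad S:=-\int\rho\log\rho.
\]
By Jensen's inequality, for every real $\Phi\in L^1(\rho\,dx)$,
\begin{equation}\label{eq:gibbs}
S\le\int\Phi\rho+\log\int e^{-\Phi}.
\end{equation}

\subsection{The Cauchy problem}

\begin{prop}\label{p:cauchy}
For $u_0\in\Sigma$ there is a unique solution $u\in C(\R;H^1)\cap L^\infty_{\rm loc}(\R;\Sigma)$ of \eqref{eq:NLS}. It satisfies $u\log\rho\in L^\infty_{\rm loc}(\R;L^2)$. The mass and the energy $E:=K-\lambda S$ are conserved.
\end{prop}

\begin{proof}
We adapt \cite{CH,CG}. Choose $N$ with $e^{-Nr/2}\in L^1$. Considering separately the sets $\{\rho\le e^{-Nr}\}$, $\{e^{-Nr}<\rho\le1\}$ and $\{\rho>1\}$, we find
\[
\rho\log^2\rho\lesssim e^{-Nr/2}+r^2\rho+\rho^{1+1/d}.
\]
By Sobolev embedding, $u\log\rho$ is therefore bounded in $L^2$ on bounded subsets of $\Sigma$. The derivative of $s^2\log s^2$ is bounded by a multiple of the increasing function $s(1+|\log s|)$. Hence $S$ is Lipschitz in the $L^2$ metric on such subsets.

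For $0<\eps<1$ replace $\log s$ by $f_\eps(s)=\log\frac{\eps+s}{1+\eps s}$. Then $|f_\eps(s)|\le|\log s|$ and $0\le sf_\eps'(s)\le1$, so the two bounds above hold for the regularized nonlinearity and potential energy, uniformly in $\eps$. The regularized nonlinearity is smooth and globally Lipschitz. It has global $H^1$ solutions $u_\eps$, which conserve mass and energy and satisfy
\[
\Big|\frac d{dt}\|\nb u_\eps\|_{L^2}^2\Big|\le4\lambda\|\nb u_\eps\|_{L^2}^2,\qquad\Big|\frac d{dt}\big\|\sqrt{1+r^2}\,u_\eps\big\|_{L^2}\Big|\le\|\nb u_\eps\|_{L^2}.
\]
Thus $u_\eps$ is bounded in $\Sigma$ and $\partial_tu_\eps$ in $H^{-1}$, locally uniformly in time. The embedding $\Sigma\subset L^2$ is compact, so a subsequence converges in $C_{\rm loc}(\R;L^2)$ to a solution $u$. The potential energies converge, and therefore $E(u(t))\le E(u_0)$.

Uniqueness in $C(\R;L^2)\cap L^\infty_{\rm loc}(\R;\Sigma)$ follows from Gronwall's lemma and the inequality of \cite{CH},
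\[
\big|\Im\big((z\log|z|^2-w\log|w|^2)(\bar z-\bar w)\big)\big|\le4|z-w|^2.
\]
Solving backwards from time $t$ now gives $E(u(t))=E(u_0)$. Hence $K$ is continuous in time, and the weak continuity of $u$ in $H^1$ is strong.
\end{proof}

\subsection{The main multiplier identity}

\begin{lem}\label{l:virial}
If $\phi$ is smooth with $|\nb\phi|\lesssim1+r$, and $\mathcal X\in C_b^\infty$ is a real vector field, then
\begin{align}
\frac d{dt}\int\phi\rho&=\int\nb\phi\cdot j,\label{eq:mass}\\
\frac d{dt}\int\mathcal X\cdot j&=\int\Re\nb\mathcal X(\nb u,\nb\bar u)+\int\big(\lambda\dv\mathcal X-\tfrac14\Delta\dv\mathcal X\big)\rho.\label{eq:virial}
\end{align}
\end{lem}

\begin{proof}
The first identity is the continuity equation. For the second, consider a smooth solution of $i\partial_tu+\frac12\Delta u=F$. Direct computation gives
\[
\partial_tj=-\dv\Re(\nb u\otimes\nb\bar u)+\tfrac14\nb\Delta\rho+\Re(\bar F\nb u-\bar u\nb F).
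\]
This yields \eqref{eq:virial} with $\lambda\int\rho\dv\mathcal X$ replaced by $\Re\int\bar F(2\mathcal Xu+u\dv\mathcal X)$. The identity extends to $u\in C(\R;H^1)$ and $F\in L^\infty_{\rm loc}L^2$ by applying it to $e^{s\Delta}u$ and letting $s\to0$. For $F=\lambda u\log\rho$ the source term equals $\lambda\int\log\rho\,\dv(\rho\mathcal X)=\lambda\int\rho\dv\mathcal X$, since $\rho$ and $\rho\log\rho$ belong to $W^{1,1}$.
\end{proof}

We also use these identities for time-dependent $\phi$ and $\mathcal X$, with the additional terms $\int\partial_t\phi\,\rho$ and $\int\partial_t\mathcal X\cdot j$. These terms are finite when $|\partial_t\phi|\lesssim1+r^2$ and $|\partial_t\mathcal X|\lesssim1+r$.

\section{Overview of the scheme}\label{s:overview}

This section is heuristic and is not used in the proofs. Let $R=\int r\rho$ and $P=R'$. On hyperbolic space, \eqref{eq:virial} with $\mathcal X=\nb r$ gives, essentially, $P'\ge\lambda(d-1)$. On the other hand, a density at distance $R$ has entropy at most about $(d-1)R$, so energy conservation gives $\frac12P^2\le K\le\lambda(d-1)R$ to leading order. The two bounds match. They force $R\approx\frac12\lambda(d-1)t^2$ and leave no kinetic energy for any other motion at this order.

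In variable curvature there are two difficulties. First, $\Delta r$ oscillates, and its average along a geodesic depends on the geodesic. We must show that the solution only sees geodesics that are typical for $m$. Local smoothing provides this. Although $\|\nb u\|_{L^2}$ is of size $t$, the tangential derivative of $u$ stays bounded on time average. Hence $\rho$ cannot concentrate on the small subset of a sphere formed by atypical directions.

Second, averaging along geodesics only helps for mass that moves, and a priori some mass could stay behind. We split the force into a small positive constant and a positive remainder, and average the remainder using the inequality $\rho\ge2j_r/v-|\partial_ru|^2/v^2$ with $v=at$. The result is a linear differential inequality of Euler type. The small constant makes its homogeneous solutions grow more slowly than $t^2$, so it still yields the sharp acceleration. The positivity needed for this splitting is the only reason for the threshold $\lambda_0$.

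\section{Geometry and ergodic theory of large spheres}\label{s:spheres}

In this section and the next, $X$ is the universal cover of $M$, with curvature at most $-\kappa^2<0$. For $p\in X$ let $r_p$ be the distance to $p$, and write the volume form in polar coordinates about $p$ as $e^{\ell_p}dr_p\,d\theta$. We use the following standard facts. We have $\nb r_p\cdot\nb\ell_p=\Delta r_p$ and $\ell_p(q)=\ell_q(p)$. On $(\nb r_p)^\perp$, the form $\Hess r_p$ is at least $\kappa\coth(\kappa r_p)$, and it is bounded for $r_p\ge1$.

For $x\ne o$ and $s\geq0$, let $x_s$ be the point at distance $s$ beyond $x$ on the ray from $o$. We write $\nb_\perp$ for the part of the gradient orthogonal to $\nb r$.

\subsection{Bounds for the polar coordinates}

\begin{lem}\label{l:geom}
For each $k\ge1$, the tensors $\nb^kr_p$ and $\nb^k\ell_p$ are bounded on $\{r_p\ge1\}$, uniformly in $p$. Moreover, uniformly in $o$ and $x$,
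\begin{equation}\label{eq:riccati}
|\Delta r_x(x_s)-\Delta r(x_s)|\lesssim e^{-2\kappa s},\qquad s\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $\nu=\nb r_p$ and $A=\nb\nu$. We argue by induction on $k$, first for $T_k=\nb^kr_p$ with $k\ge3$, and then for $T_k=\nb^k\ell_p$ with $k\ge1$. Differentiate $|\nb r_p|^2=1$, respectively $\nu\ell_p=\Delta r_p$, $k$ times and commute derivatives. This gives
\[
\nb_\nu T_k+\sum_{i=1}^kT_k(\cdot,\dots,A\,\cdot,\dots,\cdot)=O(1),
\]
where $A$ acts in the $i$th slot, and the right-hand side involves only curvature terms and tensors that are already bounded.

Up to such terms, a component of $T_k$ with $\nu$ in some slot is a component of $\nb_\nu T_{k-1}$. It is bounded by the equation of order $k-1$. In a parallel frame along a ray, the purely tangential components satisfy $T'+\mathcal AT=O(1)$ with $\mathcal A$ symmetric and $\mathcal A\ge k\kappa$. They are bounded at $r_p=1$ by cocompactness, and hence for all $r_p\ge1$.

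For \eqref{eq:riccati}, the tangential Hessians $A_1$ and $A_2$ of $r_x$ and $r$ solve the same Riccati equation along $x_s$. Their difference satisfies $\delta'=-A_1\delta-\delta A_2$. It is bounded at $s=1$, and $A_1,A_2\ge\kappa$.
\end{proof}

Let $U\in C(SM)$ be the trace of the second fundamental form of the unstable horospheres. By \eqref{eq:riccati}, and by Pesin's entropy formula \cite{Pesin} in the form given in \cite{FM},
\begin{equation}\label{eq:pesin}
\Delta r=U(\nb r)+O(e^{-2\kappa r})\quad\text{for }r\ge1,\qquad h=\int_{SM}U\,dm.
\end{equation}

\subsection{An ergodic inequality}

For $f\in C(SM)$ put $\bar f=\int f\,dm$ and
\[
e_L^f(v):=\frac1L\max_{0\le\sigma\le L}\Big|\int_0^\sigma\big(f(g_sv)-\bar f\big)\,ds\Big|.
\]
The geodesic flow is ergodic for $m$ \cite{Anosov}. By Birkhoff's theorem and dominated convergence, $\int e_L^f\,dm\to0$ as $L\to\infty$.

\begin{prop}\label{p:erg}
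For each $f\in C(SM)$ there are $\eps_L\to0$ such that, for all $w\in H^1(X)$,
\[
\int_{r\ge3}e_L^f(\nb r)\,|w|^2\le\eps_L\int_{r\ge3}\big(|\nb_\perp w|^2+|w|^2\big).
\]
\end{prop}

\begin{proof}
Write $e_L=e_L^f$. It suffices to prove the inequality on each sphere $\mathcal S$ centered at $o$ of radius at least $3$, with constants independent of the radius.

\pfstep{Step 1: Smallness on unit balls}
Let $B$ be a unit ball of $X$ centered on $\mathcal S$. We claim that
\begin{equation}\label{eq:small}
\int_{\mathcal S\cap B}e_L(\nb r)\,dA\le\delta_L,
\end{equation}
where $\delta_L\to0$ does not depend on $\mathcal S$ or $B$. We use a thickening argument in the style of Margulis \cite{Mar}.

For $x\in\mathcal S\cap B$ and $p\in B$, let $v_p(x)\in S_pX$ be the vector pointing to $x_L$. The geodesics from $x$ and from $p$ to $x_L$ have lengths differing by at most $2$. By comparison with curvature $-\kappa^2$, after a shift of parameter by at most $2$ their tangent vectors at parameter $s$ are $O(e^{-\kappa s})$ apart. Since $f$ is uniformly continuous,
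\begin{equation}\label{eq:shadow}
e_L(\nb r(x))=e_L(v_p(x))+o(1)\quad\text{as }L\to\infty,
\end{equation}
uniformly in all parameters.

The points $x_L$ lie on a sphere centered at $o$. For large $L$ this sphere bounds a convex ball with $p$ in its interior, so $v_p$ is injective. Its Jacobian is
\[
\cos\alpha\,\exp\big(\ell_o(x_L)-\ell_o(x)-\ell_p(x_L)\big),
\]
where $\alpha=O(1/L)$ is the angle between $x$ and $p$ seen from $x_L$. By symmetry of $\ell$ and the gradient bound in Lemma~\ref{l:geom}, $\ell_p(x_L)=\ell_x(x_L)+O(1)$. Integrating \eqref{eq:riccati} gives $\ell_x(x_L)=\ell_o(x_L)-\ell_o(x)+O(1)$. The Jacobian is therefore comparable to $1$, and \eqref{eq:shadow} yields
\[
\int_{\mathcal S\cap B}e_L(\nb r)\,dA\le o(1)+C\int_{S_pX}e_L.
\]
Average over $p\in B$. As $B$ covers $M$ a bounded number of times, the last term contributes at most $C\int e_L\,dm$. This proves \eqref{eq:small}.

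\pfstep{Step 2: Sobolev embedding}
The spheres $\mathcal S$ have uniformly bounded second fundamental form. They can thus be covered, with bounded overlap, by intrinsic discs $\mathcal D$ of a fixed small radius that are uniformly bi-Lipschitz to a Euclidean disc. Since $e_L$ is bounded, \eqref{eq:small} gives
\[
\int_{\mathcal D}e_L|w|^2\le\|e_L\|_{L^d(\mathcal D)}\|w\|_{L^{2d/(d-1)}(\mathcal D)}^2\lesssim\delta_L^{1/d}\|w\|_{H^1(\mathcal D)}^2.
\]
Summing over the discs completes the proof.
\end{proof}

\section{Acceleration in variable curvature and proof of Theorem~\ref{t:cover}}\label{s:cover}

Fix a smooth convex increasing function $\phi=\phi(r)\ge0$ that equals $r$ for $r\ge1$ and has the form $c+c'r^2$, $c'>0$, near $r=0$. Let $Z=\nb\phi$. Then $Z\in C_b^\infty$, $|Z|\le1$, $\Hess\phi\ge0$ and $\inf\Delta\phi>0$. Fix a smooth function $\ell$ on $X$ equal to $\ell_o$ on $\{r\ge1\}$. Finally, fix a smooth radial cutoff $0\le\chi\le1$ that vanishes for $r\le3$ and equals $1$ for $r\ge4$. Define
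\[
R:=\int\phi\rho,\qquad P:=R'=\int Z\cdot j,\qquad D:=\int\big((1+r)^{-3}|\nb u|^2+|\nb_\perp u|^2\big).
\]

\subsection{Local smoothing and averaging}

\begin{lem}\label{l:apriori}
We have
\begin{equation}\label{eq:Kbound}
K\le\lambda\int\ell\rho+\lambda\log(1+R)+C.
\end{equation}
For $t\ge1$ we have $K+R\lesssim t^2$ and $\int_0^tD\lesssim t$.
\end{lem}

\begin{proof}
Apply \eqref{eq:gibbs} with $\Phi=\ell+\phi/(1+R)$. In polar coordinates $\int e^{-\Phi}\lesssim1+R$, so \eqref{eq:Kbound} follows from $K=E+\lambda S$. Since $\nb\ell$ is bounded, $K\lesssim1+R$. Together with $R'\le\sqrt{2K}$, this gives $K+R\lesssim t^2$.

Now use \eqref{eq:virial} with $\mathcal X=\nb\sqrt{1+r^2}$. The first term on the right is at least $cD$, the second is $O(1)$, and $|\int\mathcal X\cdot j|\lesssim t$.
\end{proof}

Call a function $e(t)$ \emph{negligible} if $\int_1^Te\,dt=o(T)$. Integration by parts shows that, for negligible $e$ and $\gamma>-1$,
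\begin{equation}\label{eq:weights}
\int_1^Tt^\gamma e\,dt=o(T^{\gamma+1}),\qquad\int_1^Tt^\gamma(1+D)\,dt\lesssim_\gamma T^{\gamma+1}.
\end{equation}
In particular, any function that is $O(t^{-1}(1+D))$ is negligible.

\begin{lem}\label{l:cob}
Let $G\in C_b^\infty$ be supported in $\{r\ge1\}$, and let $\zeta$ be bounded with compact support. Then the following functions are negligible:
\[
\frac1t\int(ZG+\zeta)\,Z\cdot j,\qquad\frac1{t^2}\int(ZG+\zeta)\,|Zu|^2.
\]
\end{lem}

\begin{proof}
The contributions of $\zeta$ are $O(t^{-1}D^{1/2})$ and $O(t^{-2}D)$. Write $\nb G=(ZG)Z+\nb_\perp G$. From \eqref{eq:mass}, and from \eqref{eq:virial} with $\mathcal X=GZ$, we get
\begin{align*}
\int(ZG)\,Z\cdot j&=\frac d{dt}\int G\rho+O(D^{1/2}),\\
\int(ZG)\,|Zu|^2&=\frac d{dt}\int G\,Z\cdot j+O(1+D+tD^{1/2}).
\end{align*}
The differentiated quantities are $O(1)$ and $O(t)$ respectively. Divide by $t$ and by $t^2$, and integrate by parts.
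\end{proof}

\begin{lem}\label{l:avg}
Let $b\in C_b^\infty(X)$ and $f\in C(SM)$ satisfy $b=f(\nb r)+O(e^{-2\kappa r})$ for $r\ge1$. Then $t^{-1}\big(\int b\,Z\cdot j-\bar fP\big)$ is negligible.
\end{lem}

\begin{proof}
For $r(x)\ge1$ put $G_0(x)=\int_0^L(1-s/L)\,b(x_s)\,ds$. This function has bounded derivatives of all orders, and
\[
b+ZG_0=\frac1L\int_0^Lb(x_s)\,ds=\bar f+O\big(e_L^f(\nb r)+L^{-1}\big).
\]
Hence $b-\bar f=-Z(\chi G_0)+\zeta+O(\chi e_L^f(\nb r)+L^{-1})$, where $\zeta$ has compact support and the implicit constant is independent of $L$. Lemma~\ref{l:cob} applies to the first two terms. By Cauchy--Schwarz, the bound $\|\nb u\|_{L^2}\lesssim t$ and Proposition~\ref{p:erg},
\[
\frac1t\int\big(\chi e_L^f(\nb r)+L^{-1}\big)|Z\cdot j|\lesssim\big(\eps_L^{1/2}+L^{-1}\big)(1+D).
\]
Average over $[1,T]$, let $T\to\infty$, and then let $L\to\infty$.
\end{proof}

\subsection{The upper bound}

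\begin{prop}\label{p:upper}
For every $\lambda>0$ we have $K\le aR+o(t^2)$ and $\limsup R/t^2\le a/2$.
\end{prop}

\begin{proof}
Since $Z\ell=\Delta\phi$ for $r\ge1$, identity \eqref{eq:mass} gives
\[
\frac d{dt}\int\ell\rho=\int(\Delta\phi)\,Z\cdot j+O(D^{1/2}).
\]
By \eqref{eq:pesin}, Lemma~\ref{l:avg} applies to $b=\Delta\phi$ and $f=U$. Using \eqref{eq:weights} with $\gamma=1$ we obtain $\int\ell\rho=hR+o(t^2)$. The first claim now follows from \eqref{eq:Kbound}.

Given $B>a/2$, choose $\eps>0$ with $4B^2>2aB+\eps$. For large $t$ we have $R'\le(2aR+\eps t^2)^{1/2}$, and $B(t+t_0)^2$ is a strict supersolution of this inequality for every $t_0\ge0$. Thus $R\le B(t+t_0)^2$ for some $t_0$.
\end{proof}

\subsection{The lower bound}

Let $\widetilde\nb u=\nb u+\frac12u\nb\ell$. Completing the square in \eqref{eq:virial} with $\mathcal X=Z$, we find
\begin{equation}\label{eq:P}
P'=\int\Hess\phi\big(\widetilde\nb u,\overline{\widetilde\nb u}\big)+\int(\lambda\Delta\phi+W)\rho\ge\int(\lambda\Delta\phi+W)\rho,
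\end{equation}
where
\[
W:=-\tfrac14\Delta^2\phi+\tfrac12\dv(\Hess\phi\,\nb\ell)-\tfrac14\Hess\phi(\nb\ell,\nb\ell)\in C_b^\infty.
\]
We set
\begin{equation}\label{eq:lambda0}
\lambda_0:=\frac{\sup|W|}{\inf\Delta\phi}.
\end{equation}
The next lemma explains why $W$ does not affect the value of the acceleration.

\begin{lem}\label{l:W}
On $\{r\ge1\}$ we have $W=-ZV$, where $V=\frac14\Delta\ell-\frac18|\nb\ell|^2$ is bounded.
\end{lem}

\begin{proof}
Here $Z=\nb r$ and $Z\ell=\Delta r$. Commuting derivatives,
\begin{align*}
\Delta^2r=\Delta(Z\ell)&=Z\Delta\ell+2\langle\Hess r,\Hess\ell\rangle+(\nb\Delta r+2\operatorname{Ric}Z)\cdot\nb\ell,\\
\dv(\Hess r\,\nb\ell)&=\langle\Hess r,\Hess\ell\rangle+(\nb\Delta r+\operatorname{Ric}Z)\cdot\nb\ell,\\
\nb\Delta r\cdot\nb\ell&=\Hess r(\nb\ell,\nb\ell)+\tfrac12Z|\nb\ell|^2.
\end{align*}
Substitute these into the definition of $W$. Boundedness of $V$ follows from Lemma~\ref{l:geom}.
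\end{proof}

\begin{prop}\label{p:lower}
If $\lambda>\lambda_0$, then
\begin{equation}\label{eq:limits}
P=at+o(t),\qquad2K=a^2t^2+o(t^2).
\end{equation}
\end{prop}

\begin{proof}
Choose $c_0\in(0,a)$ so small that $F:=\lambda\Delta\phi+W-c_0\ge c_0$ on $X$. By \eqref{eq:P},
\begin{equation}\label{eq:P2}
P'\ge c_0+\int\chi F\rho.
\end{equation}

\pfstep{Step 1: A change of time along rays}
We approximate $F$ by a function that is positive and is also a constant plus a radial derivative. Let $\Psi_s$, $s\ge0$, be the flow of $Z/F$ on $\{r\ge1\}$, and put
\[
\psi(x)=\frac1L\int_0^L\frac{ds}{F(\Psi_sx)},\qquad G_0(x)=\int_0^L\Big(1-\frac sL\Big)\frac{ds}{F(\Psi_sx)}.
\]
For fixed $L$ these functions have bounded derivatives of all orders, and $ZG_0=F\psi-1$. Hence, with $\zeta$ compactly supported,
\begin{equation}\label{eq:cob}
0\le\chi F\psi=1+Z(\chi G_0)+\zeta.
\end{equation}
The number $\sigma=L\psi(x)\le L/c_0$ is the distance from $x$ to $\Psi_Lx$, so $\int_0^\sigma F(x_s)\,ds=L$. By Lemma~\ref{l:W} and \eqref{eq:pesin},
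\[
|1-(a-c_0)\psi|=\frac1L\Big|\int_0^\sigma(\lambda\Delta r-a-ZV)(x_s)\,ds\Big|\lesssim e_{L/c_0}^U(\nb r)+\frac1L,
\]
with a constant independent of $L$. Given $\eps>0$, Proposition~\ref{p:erg} allows us to fix $L$ so that
\begin{equation}\label{eq:P3}
\int\chi F\rho\ge(a-c_0)\int\chi F\psi\,\rho-\eps(1+D).
\end{equation}

\pfstep{Step 2: A linear differential inequality}
Expanding $|Zu-iatu|^2\ge0$ gives
\[
\rho\ge\frac2{at}Z\cdot j-\frac1{a^2t^2}|Zu|^2.
\]
Multiply by the nonnegative function \eqref{eq:cob}, integrate, and apply Lemma~\ref{l:cob}. Since $\int|Zu|^2\le2K\le2aR+o(t^2)$ by Proposition~\ref{p:upper}, we obtain
\[
\int\chi F\psi\,\rho\ge\frac{2Q}{at}+e(t),\qquad Q:=P-\frac Rt,
\]
with $e$ negligible. Put $\theta=1-c_0/a\in(0,1)$. By \eqref{eq:P2} and \eqref{eq:P3},
\[
P'\ge c_0+\frac{2\theta Q}t-\eps(1+D)+(a-c_0)e(t).
\]

\pfstep{Step 3: Integration}
Let $\gamma=1-2\theta>-1$. Since $Q'=P'-Q/t$, the last inequality reads
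\[
(t^\gamma Q)'\ge t^\gamma\big(c_0-\eps(1+D)+(a-c_0)e\big).
\]
Integrate, use \eqref{eq:weights}, and let $\eps\to0$. This gives
\[
\liminf_{t\to\infty}\frac Qt\ge\frac{c_0}{\gamma+1}=\frac a2.
\]
As $(R/t)'=Q/t$, we get $\liminf R/t^2\ge a/2$, and hence $\liminf P/t\ge a$. Finally, $P^2\le2K\le a^2t^2+o(t^2)$ by Proposition~\ref{p:upper}.
\end{proof}

\subsection{Completion of the proof}\label{ss:finish}

We show that \eqref{eq:limits} implies \eqref{eq:main1} and \eqref{eq:main2}, whatever the value of $\lambda>0$. Since $|Z|\le1$, both $\|Zu-iatu\|_{L^2}^2$ and $\|\nb u-iatuZ\|_{L^2}^2$ are at most $2K-2atP+a^2t^2=o(t^2)$. Let $N^2=1+\int(\phi-\frac12at^2)^2\rho$. By \eqref{eq:mass},
\[
NN'=\int\big(\phi-\tfrac12at^2\big)\Im\big(\bar u(Zu-iatu)\big)\le N\cdot o(t).
\]
Thus $N=o(t^2)$. In particular the mass in $\{r\le1\}$ tends to zero, so we may replace $\phi$ by $r$ and $Z$ by $\nb r$. This proves \eqref{eq:main1}.

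For \eqref{eq:main2} we may assume that $f$ is smooth. Apply Lemma~\ref{l:avg} to $b=\chi f(\nb r)$. Since $\|Z\cdot j-at\rho\|_{L^1}=o(t)$, the function $\int\chi f(\nb r)\rho-\bar f$ is negligible. The cutoff can be removed by \eqref{eq:main1}. Theorem~\ref{t:cover} is now proved, except for its last sentence, which is verified in Section~\ref{ss:rankone}.

\section{Symmetric spaces and proof of Theorem~\ref{t:sym}}\label{s:sym}

We use an orthonormal basis of $\fa$ and sum over repeated indices. For the structure theory see \cite{Hel}. Set
\[
\omega(x):=\big(1+\operatorname{dist}(H(x),\partial\fa^+)\big)^{-1/2}.
\]

\subsection{The multiplier}

\begin{lem}\label{l:b}
There is a smooth $\mathbf K$-invariant map $b:X\to\fa$ such that $Z_i:=\nb b_i\in C_b^\infty$ and, with $\Gamma_{ij}:=Z_i\cdot Z_j$, the following hold.
\begin{enumerate}
\item $\Delta b=2\eta$, and $\xi\cdot b$ is convex for every $\xi\in\fa^+$.
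\item $|b-H|\lesssim1$.
\item $0\le\Gamma\le I$ and $|\Gamma-I|+|\Delta\Gamma|\lesssim\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\beta:X\to\fa$ by $x\in\overline{\mathbf N}e^{\beta(x)}o$, where $\overline{\mathbf N}$ is the nilpotent group associated with the negative roots. The map $\beta$ is a Riemannian submersion with $\Delta\beta=2\eta$. Its differential is invariant under the transitive group $\overline{\mathbf N}e^\fa$, and hence lies in $C_b^\infty$. For a unit vector $\xi\in\fa^+$, the function $\xi\cdot\beta$ is a Busemann function, so it is convex. The average
\[
b(x):=\int_{\mathbf K}\beta(kx)\,dk
\]
therefore satisfies (1) and $\Gamma\le I$.

For (2), let $\pi$ be an irreducible finite-dimensional representation of $\mathbf G$ with highest restricted weight $\nu$. Choose an inner product for which $\mathbf K$ acts by isometries and $e^\fa$ by self-adjoint maps, and let $w$ be a unit vector of weight $\nu$. Then $e^{\nu(\beta(go))}=|\pi(g)^*w|$. For $g=ke^H$ with $H\in\fa^+$ this gives
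\[
\nu(H)+\log|\langle\pi(k)^{-1}w,w\rangle|\le\nu\big(\beta(ke^Ho)\big)\le\nu(H).
\]
The matrix coefficient is a nonzero real analytic function on the connected compact group $\mathbf K$, so the logarithm of its modulus is integrable. Thus $\nu(b-H)$ is bounded. The highest weights span $\fa^*$, and (2) follows.

For (3), let $x=e^Ho$, where $H\in\fa^+$ is at distance $\delta\ge1$ from $\partial\fa^+$. For $\xi\in\fa^+$, the function $H'\mapsto\xi\cdot(b(e^{H'}o)-H')$ is convex and uniformly bounded on the ball of radius $\delta$ about $H$. Its gradient at $H$ is therefore $O(1/\delta)$. Since $\fa^+$ spans $\fa$, the differential of $b$ along the flat $e^\fa o$ is $I+O(1/\delta)$. Together with $\Gamma\le I$, this gives $|\Gamma-I|\lesssim\omega^2$ on $X$. As $H$ is Lipschitz, $\omega$ varies by a bounded factor on each unit ball. Interpolating there with the uniform $C^4$ bound for $\Gamma$ gives $|\Delta\Gamma|\lesssim\omega$.
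\end{proof}

In this section $R$ and $P$ denote the $\fa$-valued quantities $R=\int b\rho$ and $P_i=\int Z_i\cdot j$. We also put
\[
\Theta_i:=\Hess b_i(\nb u,\nb\bar u),\qquad Y:=b-\lambda t^2\eta.
\]
By Lemma~\ref{l:b} we have $\sum_i|Z_iu|^2\le|\nb u|^2$ and $\xi\cdot\Theta\ge0$ for $\xi\in\fa^+$. Since $\eta$ is an interior point of $\fa^+$, it follows that $|\Theta|\lesssim\eta\cdot\Theta$. Lemma~\ref{l:virial} gives
\begin{equation}\label{eq:Psym}
R'=P,\qquad P'=2\lambda\eta+\int\Theta.
\end{equation}
The volume form in Cartan coordinates is at most $Ce^{2\eta\cdot H}dH\,dk$. Applying \eqref{eq:gibbs} with $\Phi=2\eta\cdot b+|Y|^2/(4\sigma^2)$, we obtain
\begin{equation}\label{eq:Ssym}
S-2\eta\cdot R\le n\log\sigma+\frac1{4\sigma^2}\int|Y|^2\rho+C,\qquad\sigma\ge1.
\end{equation}

\subsection{The acceleration}

\begin{prop}\label{p:acc}
Let $K_0:=K-2\lambda t\,\eta\cdot P+2\lambda^2|\eta|^2t^2$. For $t\ge2$,
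\begin{equation}\label{eq:K0}
\sum_i\|(Z_i-2i\lambda t\eta_i)u\|_{L^2}^2\le2K_0\lesssim\log t,\qquad\int\omega\rho\lesssim\frac1t.
\end{equation}
\end{prop}

\begin{proof}
The first inequality follows by expanding the squares. By energy conservation,
\[
K_0=E+\lambda(S-2\eta\cdot R)+\big[2\lambda\eta\cdot R-2\lambda t\,\eta\cdot P+2\lambda^2|\eta|^2t^2\big].
\]
By \eqref{eq:Psym}, the bracket has derivative $-2\lambda t\int\eta\cdot\Theta\le0$ for $t\ge0$. Let $N^2=2+\int|Y|^2\rho$. Then \eqref{eq:Ssym} with $\sigma=N$ gives $K_0\lesssim\log N$, while \eqref{eq:mass} gives $N'\le\sqrt{2K_0}$. Hence $N\lesssim t\sqrt{\log t}$ and $K_0\lesssim\log t$.

For a small $c>0$ we have $\omega\lesssim1/t$ on $\{|Y|\le ct^2\}$. The complement of this set has mass $O(t^{-2}\log t)$ by Chebyshev's inequality.
\end{proof}

\subsection{A monotone energy in the accelerating frame}

Let $\tau$ solve $\ddot\tau=\lambda/\tau$ with $\tau(0)=1$ and $\dot\tau(0)=0$, and let $q=\dot\tau/\tau$. Then $\dot\tau^2=2\lambda\log\tau$, from which $\tau\sim t\sqrt{2\lambda\log t}$ and $tq\to1$. Define
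\[
y:=\frac Y\tau,\qquad v:=2\lambda t\eta+\dot\tau y,\qquad\Lambda_i:=Z_i+\eta_i-iv_i,
\]
and $J_i:=Z_i\cdot j-v_i\rho=\Im(\bar u\Lambda_iu)$. We regard $y$ and $v$ as functions of $(t,b)$. With $D_t=\partial_t+v\cdot\partial_b$ we have
\begin{equation}\label{eq:Dt}
D_ty=0,\qquad D_tv=2\lambda\eta+\frac\lambda\tau y,\qquad\partial_{b_j}v_i=q\delta_{ij}.
\end{equation}
For a scalar function $\varphi(t,b)$, identity \eqref{eq:mass} becomes
\begin{equation}\label{eq:massframe}
\frac d{dt}\int\varphi\rho=\int(D_t\varphi)\rho+\int\partial_b\varphi\cdot J.
\end{equation}
Note that $v-\frac12\lambda t\eta=\lambda t(\frac32-tq)\eta+qb$. By Lemma~\ref{l:b}(2), there is $t_0\ge2$ such that this vector lies in $\fa^+$ for all $x\in X$ and $t\ge t_0$. Hence
\begin{equation}\label{eq:sign}
t|\Theta|\lesssim v\cdot\Theta,\qquad t\ge t_0.
\end{equation}

\begin{lem}\label{l:frame}
Let $f=f(t,b)\in\fa$ be smooth, with symmetric Jacobian $f_{ij}=\partial_{b_j}f_i$, and write $f_{ijl}=\partial_{b_l}f_{ij}$. Assume that, locally uniformly in $t$, $f$ is bounded with all its $b$-derivatives and $|\partial_tf|\lesssim1+|b|$. Then for $t\ge t_0$
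\begin{equation}\label{eq:frame}
\begin{aligned}
\frac d{dt}\int f\cdot J={}&\int(D_tf-qf)\cdot J+\int f_{ij}\Re\big(\Lambda_iu\,\overline{\Lambda_ju}\big)+\int f\cdot\Theta\\
&+\int\Big[\lambda f_{ij}\Gamma_{ij}-\frac\lambda\tau f\cdot y+\frac12\eta_if_{ijl}\Gamma_{jl}-\frac14\Delta(f_{ij}\Gamma_{ij})\Big]\rho.
\end{aligned}
\end{equation}
The identity also holds for $f=v$ and for $f=Y$.
\end{lem}

\begin{proof}
Apply \eqref{eq:virial} to $\mathcal X=f_iZ_i$, whose divergence is $2\eta\cdot f+f_{ij}\Gamma_{ij}$. Subtract \eqref{eq:massframe} for $\varphi=f\cdot v$. With $C_i=Z_i-iv_i$ we have
\[
\Re(Z_iu\,Z_j\bar u)=\Re\big(C_iu\,\overline{C_ju}\big)+v_iJ_j+v_jJ_i+v_iv_j\rho.
\]
Using \eqref{eq:Dt}, we arrive at
\begin{align*}
\frac d{dt}\int f\cdot J={}&\int(D_tf-qf)\cdot J+\int f_{ij}\Re\big(C_iu\,\overline{C_ju}\big)+\int f\cdot\Theta\\
&+\int\Big[\lambda f_{ij}\Gamma_{ij}-\frac\lambda\tau f\cdot y-\frac12\eta_i\Delta f_i-\frac14\Delta(f_{ij}\Gamma_{ij})\Big]\rho.
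\end{align*}
Here $\Delta f_i=2f_{ij}\eta_j+f_{ijl}\Gamma_{jl}$. Since $\dv Z_j=2\eta_j$, an integration by parts gives
\begin{equation}\label{eq:square}
\int f_{ij}\Re\big(C_iu\,\overline{C_ju}\big)=\int f_{ij}\Re\big(\Lambda_iu\,\overline{\Lambda_ju}\big)+\int\big(f_{ij}\eta_i\eta_j+\eta_if_{ijl}\Gamma_{jl}\big)\rho.
\end{equation}
Combining these formulas proves \eqref{eq:frame}.

For $f=v$, integrate \eqref{eq:frame} in time with $f^\eps=2\lambda t\eta+s_\eps\dot\tau y$, where $s_\eps=(1+\eps|y|^2)^{-1/2}$, and let $\eps\to0$. All terms not involving $\Theta$ converge by dominated convergence, because $u\in L^\infty_{\rm loc}\Sigma$. The remaining term is
\[
f^\eps\cdot\Theta=(1-s_\eps)\,2\lambda t\,\eta\cdot\Theta+s_\eps\,v\cdot\Theta.
\]
Its first part tends to zero by dominated convergence. Its second part converges monotonically by \eqref{eq:sign}, and the limit is integrable because all other terms converge. The case $f=Y=(v-2\lambda t\eta)/q$ follows by linearity and the product rule.
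\end{proof}

\begin{prop}\label{p:energy}
With $\|\Lambda u\|^2=\sum_i\|\Lambda_iu\|_{L^2}^2$, we have
\[
\sup_{t\ge t_0}\Big(\|\Lambda u\|^2+\int|y|^2\rho\Big)+\int_{t_0}^\infty\Big(q\|\Lambda u\|^2+\int v\cdot\Theta\Big)dt<\infty.
\]
\end{prop}

\begin{proof}
Define
\begin{align*}
\mathcal K&:=K-\int v\cdot J-\frac12\int|v|^2\rho,\\
\mathcal E&:=\mathcal K-\lambda(S-2\eta\cdot R-n\log\tau)+\frac\lambda2\int|y|^2\rho.
\end{align*}
By \eqref{eq:square}, $2\mathcal K\ge\sum_i\|C_iu\|_{L^2}^2=\|\Lambda u\|^2+|\eta|^2$. Together with \eqref{eq:Ssym} for $\sigma=\tau$, this gives
\[
\mathcal E\ge\frac12\|\Lambda u\|^2+\frac\lambda4\int|y|^2\rho-C.
\]
Next, add \eqref{eq:frame} for $f=v$ to \eqref{eq:massframe} for $\varphi=\frac12|v|^2$. By \eqref{eq:Dt}, Lemma~\ref{l:b}(3) and \eqref{eq:K0},
\begin{align*}
\frac d{dt}\Big(\int v\cdot J+\frac12\int|v|^2\rho\Big)={}&2\lambda\eta\cdot P+\frac\lambda\tau\int y\cdot J+\lambda nq\\
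&+q\|\Lambda u\|^2+\int v\cdot\Theta+O(t^{-2}).
\end{align*}
The first three terms on the right are the derivatives of $2\lambda\eta\cdot R$, $\frac\lambda2\int|y|^2\rho$ and $\lambda n\log\tau$. Since $K-\lambda S$ is constant,
\[
\mathcal E'=-q\|\Lambda u\|^2-\int v\cdot\Theta+O(t^{-2}).
\]
Integrate this identity and use \eqref{eq:sign}.
\end{proof}

\subsection{The Gaussian limit}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $\mu$ be the law of $y$ under $\rho\,dx$. We index it by the slow time $\sigma=\log\dot\tau$, which tends to infinity and satisfies $\sigma'=\lambda/(\tau\dot\tau)$. By Lemma~\ref{l:b}(2) and the asymptotics of $\tau$, it suffices to prove the assertions for $\mu_\sigma$. Let $\mathcal L=\Delta_y-y\cdot\nb_y$.

\pfstep{Step 1: An approximate Fokker--Planck equation}
Let $\varphi(y)$ be either $\frac12|y|^2$, or the real or imaginary part of $e^{i\xi\cdot y}$ for a fixed $\xi\in\fa$. Put $f=\tau\nb\varphi(y)$ and $\mathcal I=\int f\cdot J$. By \eqref{eq:massframe}, $\frac d{dt}\mu(\varphi)=\tau^{-2}\mathcal I$. By Proposition~\ref{p:energy}, $|\mathcal I|\lesssim\tau$. Since $D_tf=qf$, Lemma~\ref{l:frame} gives
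\[
\mathcal I'=\lambda\mu(\mathcal L\varphi)+O\Big(\|\Lambda u\|^2+\tau\int|\nb\varphi\cdot\Theta|+\frac1t\Big).
\]
In each case $|\nb\varphi\cdot\Theta|\lesssim v\cdot\Theta$ by \eqref{eq:sign}; for the quadratic function use $\dot\tau y=v-2\lambda t\eta$. By Proposition~\ref{p:energy}, the error divided by $\tau\dot\tau$ is therefore integrable on $[t_0,\infty)$. Furthermore,
\[
\frac d{dt}\Big(\mu(\varphi)+\frac{\mathcal I}{\tau\dot\tau}\Big)=\frac{\mathcal I'}{\tau\dot\tau}-\frac{\lambda\mathcal I}{(\tau\dot\tau)^2}.
\]
Here $\mathcal I/(\tau\dot\tau)=O(e^{-\sigma})$, and the last term is $O(\sigma'e^{-\sigma})$. We conclude that
\begin{equation}\label{eq:FP}
\mu_{\sigma_2}(\varphi)-\mu_{\sigma_1}(\varphi)=\int_{\sigma_1}^{\sigma_2}\mu_\sigma(\mathcal L\varphi)\,d\sigma+o(1)
\end{equation}
as $\sigma_1\to\infty$, uniformly in $\sigma_2\ge\sigma_1$.

\pfstep{Step 2: Identification of the limit}
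Let $\sigma_k\to\infty$ and $\hat\mu_\sigma(\xi)=\mu_\sigma(e^{i\xi\cdot y})$. The second moments of $\mu_\sigma$ are bounded, so $\hat\mu_\sigma$ is bounded in $C^2(\fa)$. By \eqref{eq:FP}, the functions $\hat\mu_{\sigma_k+\sigma}(\xi)$ and $\mu_{\sigma_k+\sigma}(|y|^2)$ are uniformly Lipschitz in $\sigma$ up to errors tending to zero. Along a subsequence they converge locally uniformly, the former together with its $\xi$-gradient. Denote the limits by $c(\sigma,\xi)$ and $w(\sigma)$. They are bounded and defined for all $\sigma\in\R$. By \eqref{eq:FP},
\[
\partial_\sigma c+\xi\cdot\nb_\xi c=-|\xi|^2c,\qquad w'=2n-2w.
\]
Boundedness forces $w\equiv n$. Integrating the first equation along characteristics gives
\[
c(0,\xi)=c(-s,e^{-s}\xi)\,e^{-(1-e^{-2s})|\xi|^2/2},\qquad s>0.
\]
Now $c(\sigma,0)=1$ and $c$ is uniformly Lipschitz in $\xi$. Letting $s\to\infty$, we find $c(0,\xi)=e^{-|\xi|^2/2}$. Since the sequence $\sigma_k$ was arbitrary, the theorem follows from L\'evy's continuity theorem.
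\end{proof}

\subsection{The locally symmetric case of Theorem~\ref{t:cover}}\label{ss:rankone}

If $M$ is negatively curved and locally symmetric, then $X$ has rank one and $U\equiv2|\eta|$, so $a=2\lambda|\eta|$. By \eqref{eq:K0}, $\int\nb b\cdot j=at+o(t)$ and $2K=a^2t^2+o(t^2)$. The function $b=b(r)$ is radial and increasing, so Lemma~\ref{l:b}(3) gives $|\nb b-\nb\phi|\lesssim\omega$. Hence
\[
\Big|\int(\nb b-\nb\phi)\cdot j\Big|\lesssim t\Big(\int\omega\rho\Big)^{1/2}=o(t).
\]
Thus \eqref{eq:limits} holds for every $\lambda>0$, and Section~\ref{ss:finish} applies. This completes the proof of Theorem~\ref{t:cover}.

\section{Proof of Corollary~\ref{c:growth}}\label{s:cor}

In the setting of Theorem~\ref{t:cover} let $Z=\nb\phi$, and in that of Theorem~\ref{t:sym} let $Z=\eta_iZ_i/|\eta|$. In both cases $|Z|\le1$. The operator $A=-i(Z+\frac12\dv Z)$ is symmetric on $H^1$, and $\langle Au,u\rangle=\int Z\cdot j$. Integration by parts gives
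\[
\|Aw\|_{L^2}^2=\|Zw\|_{L^2}^2-\int\big(\tfrac12Z\dv Z+\tfrac14(\dv Z)^2\big)|w|^2\le\|\nb w\|_{L^2}^2+C_0^2\|w\|_{L^2}^2.
\]
In the second setting $\dv Z$ is constant, so we can take $C_0=0$.

The Heinz--Kato inequality \cite{Kato} states that if $A$ is symmetric, $B\ge0$ is self-adjoint and $\|Aw\|\le\|Bw\|$ on the domain of $B$, then $|\langle Aw,w\rangle|\le\langle Bw,w\rangle$ there. With $B=(C_0^2-\Delta)^{1/2}$ it yields $\int Z\cdot j\le\langle\sqrt{-\Delta}\,u,u\rangle+C_0$. Therefore
\[
\big\|(\sqrt{-\Delta}-at)u\big\|_{L^2}^2\le2K-2at\int Z\cdot j+a^2t^2+2C_0at.
\]
In the first setting the right-hand side is $o(t^2)$ by \eqref{eq:limits}. In the second it equals $2K_0\lesssim\log t$. This proves \eqref{eq:freq}.

Since $\sqrt{1-\Delta}-\sqrt{-\Delta}$ is bounded, the asymptotics of the $H^s$ norms follow from the spectral theorem and the inequality $|x^s-(at)^s|\le(at)^{s-1}|x-at|$, valid for $x\ge0$ and $0\le s\le1$. Finally, the spectral measure of a free wave does not depend on time, whereas that of $u(t)$ leaves every bounded set by \eqref{eq:freq}. Hence $u$ cannot be asymptotic to a free wave, with or without a phase factor. \qed

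\end{document}
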